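# Chiral fields and solitons of the Calogero fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The continuum Calogero equations on a circle are separated exactly into two uncoupled Benjamin–Ono equations, for all states near a uniform state of non-integer particle number. The chiral fields are complex in general, and both this and the restriction on the particle number are shown to be unavoidable. For multisoliton states the separation is then extended, with real fields, to all amplitudes and to any particle number exceeding the number of solitons.

## 1. INTRODUCTION

Polychronakos [1] obtained the soliton and the finite-amplitude periodic wave of the continuum Calogero model, and matched them to bands of quantum pseudomomenta. He conjectured that the full equations split into two independent equations of Benjamin–Ono (BO) type, one for each direction of motion. Finding the fields that do this was left as an open problem.

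This paper treats the problem on a circle, in two parts. The first constructs the fields from the spectrum of a Lax operator. This gives the general solution near the uniform state, and shows where the conjecture must be amended. The second removes the smallness assumption for states made of finitely many solitons moving in both directions. The wave of [1] and its band picture are the simplest case.

## 2. CHIRAL FIELDS

Abanov, Bettelheim and Wiegmann [2] rewrote the Calogero fluid as a nonlocal Schrödinger equation and introduced right and left currents (see also [3]). These currents remain coupled, and a closed complex BO equation results when one of them is constant. A related two-boson quantum hamiltonian consists of two BO parts and a triangular mixing term [4]. For the particle chain, BO is known as a long-wave approximation [5].

I shall use the Lax pair of [6,7,8], without the usual restriction to positive Fourier modes (for that form see also [9]). The way of turning a spectrum into coordinates is due to Gérard and Kappeler [10]. Badreddine [11] has applied it to the Schrödinger equation with the opposite sign of the nonlinearity and positive modes only. In the present problem there are two overlapping families of eigenvalues, and the gaps have both signs.

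Rescale so that the circle has length $2\pi$ and the coupling is $1$. Put $m=2\pi\rho$ and $D=-i\partial$, and let $\langle f\rangle$ be the mean of $f$. The particle number is $N=\langle m\rangle$, and a Galilean boost makes $\langle v\rangle=0$. The equations of [1] are
$$
\dot m+\partial(mv)=0,\qquad
\dot v+\partial\Big(\frac{v^2}2+\frac{m^2}8-\frac{|D|m}2-\frac{\partial^2\sqrt m}{2\sqrt m}\Big)=0. \tag{1}
$$
With $m^H=-i\,{\rm sgn}(D)m$, the momentum and the energy above the uniform state are
$$
P=\langle mv\rangle,\qquad E=\tfrac12\langle mv^2\rangle+\tfrac18\big\langle m\,(m^H+\partial m/m)^2\big\rangle. \tag{2}
$$
A state $y=(m-N,v)$ lies in the space $Y^s$ of real mean-zero pairs in $H^s\times H^{s-1}$. Solutions are understood to be continuous in $Y^s$ and $C^1$ in $Y^{s-2}$. The chiral equations are
$$
\dot u_R+\partial F(u_R)=0,\qquad \dot u_L-\partial F(u_L)=0,\qquad F(u)=\tfrac12\big(Nu+u^2-|D|u\big), \tag{3}
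$$
each with the hamiltonian $\mathcal H(u)=\langle \frac N4u^2+\frac16u^3-\frac14u|D|u\rangle$. The result to be derived is the following.

*Let $N>0$ be non-integer and $s\ge4$ an integer. There is a real analytic diffeomorphism $y\mapsto(u_R,u_L)$, commuting with translations, from a neighborhood $U$ of $0$ in $Y^s$ onto a product of two submanifolds of the complex mean-zero fields in $H^{s-1/2}$. Each state in $U$ has a unique solution of (1) for all times, and this solution stays in $U$. Along it $u_R$ and $u_L$ obey (3) exactly, and*
$$
E=\mathcal H(u_R)+\mathcal H(u_L),\qquad P=\tfrac12\langle u_R^2-u_L^2\rangle. \tag{4}
$$

We start with the Lax pair. Let $\Pi$ project on the modes $e^{ijx}$, $j\ge0$, and write $\langle f|g\rangle=\langle\bar fg\rangle$. Define $q=\sqrt m\,e^{i\varphi}$, where $\partial\varphi=\frac12(m-N)-v$ and $\langle\varphi\rangle=0$. On the whole of $L^2$ put
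$$
L=D+N-q\Pi\bar q,\qquad Q=\tfrac12(D+N/2)^2-qD\Pi\bar q. \tag{5}
$$
Then (1) implies, for some real $\alpha(t)$,
$$
\dot q=i(Q+\alpha)q,\qquad \dot L=i[Q,L]. \tag{6}
$$
Indeed, in terms of $\chi=m/2-v$, the real and imaginary parts of $\dot q/q$ give
$$
\dot m=\partial\Big(m\chi-\frac{m^2}2\Big),\qquad \dot\chi=\partial\Big(\frac{\chi^2}2-\frac{|D|m}2-\frac{\partial^2\sqrt m}{2\sqrt m}\Big),
$$
which is (1). In checking the second equation of (6), the part $ND/2$ of $Q$ can be dropped, since it only generates translations. For the rest, direct commutation gives
$$
[\tfrac12D^2-qD\Pi\bar q,\,L]=-\tfrac12(D^2q)\Pi\bar q+\tfrac12q\Pi(D^2\bar q)+q\Pi(Dm)\Pi\bar q .
$$
With $W=D\Pi m$ we have $\Pi(Dm)\Pi=W\Pi-\Pi\bar W$. The right side is therefore $-i\dot L$ computed from $\dot q=i(\frac12D^2q-Wq)$.

We also have
$$
Lq=-q\big[v+\tfrac i2(m^H+\partial m/m)\big],\qquad P=-\langle q|Lq\rangle,\qquad E=\tfrac12\|Lq\|^2. \tag{7}
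$$
Let $S$ be multiplication by $e^{ix}$. Since $S^*\Pi S-\Pi$ is the projector on $e^{-ix}$,
$$
LS-SL-S=-|q\rangle\langle S^*q|,\qquad S^*QS=Q+L+\nu,\qquad \nu=\tfrac12(1-N). \tag{8}
$$

We now examine the spectrum of $L$ for small $y\in Y^s$. Until we return to the dynamics, $s\ge2$ suffices. The constants $c,C$ depend only on $N$ and $s$.

At $y=0$ the eigenvectors are $e^{ijx}$. The eigenvalues are $j$ for $j\ge0$ and $j+N$ for $j<0$, and they are uniformly separated because $N$ is not an integer. The perturbation of $L$ is bounded, with norm $O(\|y\|)$. Hence the eigenvalues $\lambda_j$ and the normalized eigenvectors $e_j$ move by $O(\|y\|)$, uniformly in $j$, and
$$
|\lambda_j-\lambda_k|\ge c|j-k|,\qquad |\lambda_j-\lambda_{k-1}-1|\ge c|j-k|,\qquad |\lambda_j|\ge c|j|. \tag{9}
$$
Define
$$
a_j=\langle e_j|q\rangle,\quad b_j=\langle e_j|S^*q\rangle,\quad M_{jk}=\langle e_j|Se_k\rangle,\quad \gamma_j=\lambda_j-\lambda_{j-1}-1 .
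$$
The numbers $|M_{j,j-1}|$ exceed $1/2$ and $a_0\neq0$. We fix all phases by requiring $a_0>0$ and $M_{j,j-1}>0$. By (8),
$$
(\lambda_j-\lambda_k-1)M_{jk}=-a_j\bar b_k. \tag{10}
$$
In particular $|\gamma_j|\le2|a_jb_{j-1}|$. Since $\sum|a_j|^2=\sum|b_j|^2=N$, and $a_0$ and $b_{-1}$ carry almost all of this weight, $\sum_{j\ne0}|\gamma_j|$ is small.

The functions $e^{ijx}\exp(i\partial^{-1}(m-N))$ for $j\to+\infty$, and $e^{ijx}$ for $j\to-\infty$, satisfy the eigenvalue equation at the unperturbed eigenvalue with an error tending to zero. So $\lambda_j$ approaches its unperturbed value. Writing $\Gamma_n^\pm=\sum_{p\ge n}\gamma_{\pm p}$ for $n\ge1$, we get
$$
\lambda_{n-1}=n-1-\Gamma^+_n,\qquad \lambda_{-n}=N-n+\Gamma^-_n,\qquad \gamma_0=-N-\Gamma_1^+-\Gamma_1^-. \tag{11}
$$

By (8), the rank-one perturbation $L+|q\rangle\langle q|$ equals $S(L+1)S^*$. Its perturbation determinant is
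$$
\Delta(\mu)=1+\sum_j\frac{|a_j|^2}{\lambda_j-\mu}=\prod_p\frac{\lambda_{p-1}+1-\mu}{\lambda_p-\mu}. \tag{12}
$$
The last equality holds because both sides have the same zeros and poles, and both tend to $1$ on large circles that keep a fixed distance from the spectrum. The resolvent identity also gives $1/\Delta=1-\sum|b_j|^2/(\lambda_j+1-\mu)$. Taking residues, we find $|a_j|^2=\gamma_j\kappa_j$ and $|b_{j-1}|^2=\gamma_j\kappa_j'$, where
$$
\kappa_j=-\prod_{p\ne j}\Big(1-\frac{\gamma_p}{\lambda_p-\lambda_j}\Big),\qquad
\kappa'_j=-\prod_{p\ne j}\Big(1+\frac{\gamma_p}{\lambda_{p-1}-\lambda_{j-1}}\Big). \tag{13}
$$
At $y=0$ we have $\kappa_0=-1$, $\kappa_n=(N-n)/n$, $\kappa_{-n}=n/(N-n)$ and $\kappa_j'=1/\kappa_j$. By (9) these values change little, uniformly in $j$. Thus $|\kappa_j|$ and $|\kappa_j'|$ are bounded above and below. Their common sign $\sigma_j$ is $-1$ for $j=0$ and ${\rm sgn}(N-|j|)$ otherwise. Our coordinates are
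$$
\zeta_j=a_j/\sqrt{|\kappa_j|},\qquad\text{so that}\qquad \gamma_j=\sigma_j|\zeta_j|^2. \tag{14}
$$
Let $\Phi(y)=(\zeta_j)_{j\ne0}$, and let $h^s$ be the sequence space with norm $(\sum(1+j^2)^s|\zeta_j|^2)^{1/2}$. From (7) and (9),
$$
\|\Phi(y)\|_{h^s}\le C\|L^sq\|\le C\|Lq\|_{H^{s-1}}\le C\|y\| .
$$

These coordinates determine the state explicitly. They give the $\lambda_j$ by (11), then $\zeta_0=\sqrt{-\gamma_0}$, and the $a_j$ by (13) and (14). Multiplying the factors in (13) in pairs gives
$$
\kappa_j\kappa_j'=\prod_{p\ne j}\Big(1-\frac{\gamma_j\gamma_p}{(\lambda_p-\lambda_j)(\lambda_{p-1}-\lambda_{j-1})}\Big). \tag{15}
$$
If $\gamma_k\ne0$, the case $\gamma_kM_{k,k-1}=-a_k\bar b_{k-1}$ of (10) fixes $M_{k,k-1}$ and $b_{k-1}$. The other cases then give
$$
M_{k,k-1}=\sqrt{\kappa_k\kappa'_k},\qquad
M_{j,k-1}=\frac{\sigma_k\sqrt{|\kappa_j\kappa_k'|}\;\zeta_j\bar\zeta_k}{\lambda_j-\lambda_{k-1}-1}\quad(j\ne k). \tag{16}
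$$
If $\gamma_k=0$, then $b_{k-1}=0$, so (10) and unitarity give $Se_{k-1}=e_k$. By (15), formula (16) holds in this case too. Finally, with $\Lambda={\rm diag}(\lambda_j)$ and $k\ge0$, (7) gives the Fourier coefficients
$$
\hat m(-k)=\langle a|M^ka\rangle,\qquad \widehat{mv}(-k)=-\tfrac12\langle a|(\Lambda M^k+M^k\Lambda)a\rangle. \tag{17}
$$

Now take an arbitrary small $\zeta\in h^s$. Use (17) to define real functions $m$ and $mv$, with $\hat m(0)=N$, and put $\Psi(\zeta)=(m-N,\,v-\langle v\rangle)$. We have just shown that $\Psi\circ\Phi$ is the identity for small $y$.

To see that $\Psi$ is analytic, replace $\bar\zeta_j$ by an independent variable $\eta_j$, and $|\kappa_j|,|\kappa_j'|$ by $\sigma_j\kappa_j,\sigma_j\kappa'_j$. On a ball of small radius $\epsilon$ the bounds (9) persist, and all matrix entries are holomorphic. Write $M=T+Z$, where $T$ is the shift with $T_{j,j-1}=1$, and put $d_j=|\zeta_j|+|\eta_j|$. By (15) and (16),
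$$
|Z_{j,k-1}|\le Cd_jd_k\quad(j\ne k),\qquad \sum_j|Z_{j,j-1}|\le C\epsilon^2 .
$$
Only $d_0$ is not small, and the first bound never has $j=k=0$. So $\mathcal Z(\tau)=\sum|Z_{j,k-1}|\tau^{k-j}$ has norm at most $C\epsilon$ in $H^s$ of the unit circle.

Expand $(1-\tau M)^{-1}$ in powers of $Z$. The $(j,k)$ entry of $(1-\tau T)^{-1}$ is either $\tau^{j-k}$ or $0$. Hence the term of order $n$ in $\sum_k\tau^k\langle f|M^kg\rangle$ is dominated, coefficient by coefficient, by
$$
\Big(\sum_j|f_j|\tau^j\Big)\,\mathcal Z(\tau)^n\,\Big(\sum_j|g_j|\tau^{-j}\Big).
$$
The spaces $H^s$ and $H^{s-1}$ are algebras, while $a\in h^s$ and $\Lambda a\in h^{s-1}$. The expansion therefore converges geometrically. It gives $m\in H^s$ and $mv\in H^{s-1}$ as bounded maps with holomorphic coefficients, hence as holomorphic maps. So $\Psi$ is real analytic.

Its derivative $\Psi'(0)$ is invertible. For any $y$ we have $y=\Psi'(0)[\Phi(\delta y)/\delta]+O(\delta)$, and the bracket is bounded. A weak limit as $\delta\to0$ shows that $\Psi'(0)$ is onto. Moreover, by (16) and (17), the rotation $\zeta_j\to e^{ij\theta}\zeta_j$ translates the state by $\theta$. So $\Psi'(0)$ maps the four real variables in $(\zeta_n,\zeta_{-n})$ to the four in $(\hat m(n),\hat v(n))$. Each such block is onto and therefore one-to-one. By the inverse function theorem, $\Phi$ and $\Psi$ are mutually inverse analytic diffeomorphisms near $0$.

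We return to the dynamics, with $s\ge4$, and use these diffeomorphisms on both $Y^s$ and $Y^{s-2}$. Differentiating $Le_j=\lambda_je_j$ with (6) gives $\dot\lambda_j=0$ and $\dot e_j=i(Q+\alpha+\Omega_j)e_j$, with $\Omega_j$ real. Then, by (8),
$$
\dot a_j=-i\Omega_ja_j,\qquad \dot M_{j,j-1}=-i(\Omega_j-\Omega_{j-1}+\lambda_{j-1}+\nu)M_{j,j-1}.
$$
Our phase convention forces $\Omega_0=0$ and $\Omega_j=\Omega_{j-1}-\lambda_{j-1}-\nu$. Summing with (11), we obtain
$$
\dot\zeta_{\pm n}=-i\Omega_{\pm n}\zeta_{\pm n},\qquad
\Omega_{\pm n}=\tfrac12n(N-n)+\sum_{p\ge1}\min(p,n)\,\gamma_{\pm p}. \tag{18}
$$
Positive and negative indices have separated completely.

This calculation used only first derivatives at one instant. It therefore says that $\Phi$ carries the vector field of (1) into that of (18). Let $U$ be the image under $\Psi$ of a product of two small balls in $h^s$, one for each sign of $j$. The flow (18) is global, preserves every $|\zeta_j|$, and is continuous in $h^s$ and $C^1$ in $h^{s-2}$. So $\Psi(e^{-i\Omega t}\zeta)$ solves (1) for all times. Conversely, any solution obeys (18) while it is in $U$. It thus stays on a compact torus in $U$ and coincides with the one just found.

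To turn (18) into field equations we need the following facts about $\dot u=\partial(|D|u-u^2)$ [10,12]. The Birkhoff map $u\mapsto(z_n)_{n\ge1}$ is a homeomorphism from real mean-zero $H^{s-1/2}$ onto $h^s$, for every $s>0$. Its linear part is $z_n=-\hat u(n)/\sqrt n$, and translations act as $z_n\to e^{in\theta}z_n$. With $I_n=|z_n|^2$, and for $u$ regular enough that these expressions exist,
$$
\begin{gathered}
\dot z_n=i\Big(n^2-2\sum_p\min(p,n)I_p\Big)z_n,\qquad \langle u^2\rangle=2\sum_n nI_n,\\
\big\langle\tfrac12u|D|u-\tfrac13u^3\big\rangle=\sum_n n^2I_n-\sum_n\Big(\sum_{p\ge n}I_p\Big)^2 .
\end{gathered} \tag{19}
$$
The inverse map is given explicitly in [10]. By [12, Theorem 1.1] it extends near $0$ to a biholomorphism $u=\mathcal B(z,w)$ onto complex fields, with $w$ in place of $\bar z$. By analyticity, (19) then holds with $I_n=z_nw_n$, and $w_n$ rotates with the opposite frequency.

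We shrink $U$ if necessary and define the chiral fields by
$$
\begin{aligned}
u_R(x)&=\mathcal B(z^R,\sigma\bar z^R)(x),& z^R_n&=\zeta_n,\\
u_L(x)&=\mathcal B(z^L,\sigma\bar z^L)(-x),& z_n^L&=-\sigma_n\zeta_{-n}.
\end{aligned} \tag{20}
$$
Their actions $I_n$ are $\gamma_n$ and $\gamma_{-n}$, respectively. The first equation of (3) is the BO flow at half speed with a drift $N/2$, so by (19) its frequencies are exactly those of (18). The second is its mirror image. This proves (3), and (20) exhibits the image of $U$ as a product.

The field $u_R$ is real precisely when $\zeta_n=0$ for all $n>N$, and similarly for $u_L$. To first order, $\lambda_ja_j=\langle e_j|Lq\rangle$ and (7) give, for $0<|n|<N$,
$$
\hat u_{R,L}(n)=\sqrt{\frac N{N-|n|}}\,\Big[\pm\hat v(n)+\frac{N-|n|}{2N}\,\hat m(n)\Big]+O(\|y\|^2). \tag{21}
$$
Up to normalization, these are the linearized currents of [2].

It remains to prove (4). As $\mu\to i\infty$, (7) gives $\Delta=1-N/\mu+P/\mu^2-2E/\mu^3+o(\mu^{-3})$. The product in (12) gives $\ln\Delta=-\sum_{k\le3}t_k/(k\mu^k)+o(\mu^{-3})$, where $t_k=\sum_j[(\lambda_{j-1}+1)^k-\lambda_j^k]$. Summing by parts with (11), we find $t_1=N$ and
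$$
t_2=N^2-2\sum_n(\Gamma_n^+-\Gamma_n^-),\qquad
t_3=N^3+3\sum_{\pm,n}\big[(\Gamma_n^\pm)^2-(2n-1)\Gamma_n^\pm\big]+6N\sum_n\Gamma_n^-.
$$
Boundary terms vanish since $\sum j^2|\gamma_j|<\infty$. Comparing the two expansions,
$$
P=\sum_n n(\gamma_n-\gamma_{-n}),\qquad E=\tfrac12\sum_{\pm,n}\big[n(N-n)\gamma_{\pm n}+(\Gamma_n^\pm)^2\big]. \tag{22}
$$
By (19) this is (4), and the result is established.

It differs from the conjecture of [1] in two respects, and neither can be avoided.

*For integer $N$, no $C^1$ map from a neighborhood of $0$ in $Y^s$ to pairs of $L^2$ fields, fixing $0$ and with injective derivative there, carries the vector field of (1) into that of (3).*

Let $X_1$ and $X_1'$ be the linear parts of the two vector fields, and let $\Theta$ be the derivative at $0$ of such a map. Then $\Theta X_1=X_1'\Theta$ on trigonometric polynomials. The linearization of (1) reads
$$
\partial_t\hat m(n)=-inN\hat v(n),\qquad \partial_t\hat v(n)=-in\frac{(N-|n|)^2}{4N}\hat m(n).
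$$
So $y=(0,\cos Nx)$ has $X_1y\ne0$ and $X_1^2y=0$. Since $X_1'$ is diagonal in Fourier space, $X_1'^2\Theta y=0$ implies $X_1'\Theta y=0$. Thus $\Theta X_1y=0$, a contradiction.

This agrees with the result of Chen and Lenzmann [13] that plane waves of integer mass are limits of data that blow up in finite time.

*For non-integer $N$, no continuous one-to-one map from a neighborhood of $0$ in $Y^s$ to pairs of real mean-zero $L^2$ fields, commuting with translations, carries solutions of (1) into solutions of (3).*

Fix $n>N$ and excite only $\zeta_n$. By (18) this is a wave of period $2\pi/n$ and speed ${\rm v}=\frac12(N-n)+\gamma_n$, with $\gamma_n<0$. Its images would have the same period and speed. They would also tend to zero with $\zeta_n$, since the uniform state must go to a constant of mean zero.

Suppose one image has a nonzero Birkhoff coordinate $z_k$. Then $k$ is a multiple of $n$. By (19), $\pm{\rm v}=\frac12(N-k)+\delta$, with $\delta$ small and positive, the upper sign applying to $u_R$. For $u_R$ this gives $k-n=2(\delta-\gamma_n)\in(0,1)$. For $u_L$ it gives $k=2N-n+2(\delta+\gamma_n)<n$. Both are impossible. So both images vanish, and the map is not one-to-one.

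In summary, for non-integer $N$ the fluid near its uniform state is exactly a product of two BO systems, and (17) and (18) give its general solution there. In particular every such solution is almost periodic and obeys $\|y(t)\|\le C\|y(0)\|$ for all times. The fields are real when no wavelength shorter than the interparticle distance is excited. The obstruction at integer $N$ comes from the wavelength equal to that distance.

## 3. SOLITONS

Multiphase solutions of (1) were constructed in [2,14]. The finite-gap solutions with positive Fourier modes were classified in [7], and some of them blow up [13]. Here I show that a simple count of solitons guarantees both regularity and exact chiral separation at all amplitudes.

Let $\mathcal G_r$ be the set of real BO fields with $z_n=0$ for $n>r$. They have the form [10]
$$
u=\sum_{i=1}^r(K_{\xi_i}-1),\qquad K_\xi(x)=\frac{1-|\xi|^2}{|e^{ix}-\xi|^2},\qquad |\xi_i|<1. \tag{23}
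$$
Each $K_\xi$ is a periodic array of Lorentzians of mean $1$, the periodic form of the soliton. The result is the following.

*Let $r+l<N$, where $N$ may now be an integer. Formulas (11) and (13)–(17) define a one-to-one map from all pairs $u_R(x)\in\mathcal G_r$, $u_L(-x)\in\mathcal G_l$ to smooth states of the fluid. It carries every solution of (3) into a global solution of (1), and (4) holds. The density is*
$$
m=N-r-l+\sum_{i=1}^{r+l}K_{\xi_i}, \tag{24}
$$
*where the $\xi_i$ are the eigenvalues of the matrix $A=(M_{jk})_{-l\le j,k\le r-1}$. All of them lie in the open unit disk.*

Let $J=\{-l,\dots,r\}$. Take $\zeta_j=0$ outside $J$, and arbitrary $\zeta_j$, given by the Birkhoff coordinates as in (20), for $j\in J\setminus\{0\}$. For the latter indices $\sigma_j=1$, so $G_j=[\lambda_{j-1}+1,\lambda_j]$ is an interval of length $\gamma_j\ge0$. By (11) these intervals are ordered as
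$$
\lambda_0<G_1<\dots<G_r<G_{-l}<\dots<G_{-1}<\lambda_{-1}+1. \tag{25}
$$
All the separations equal $1$, except the central one, which equals $N-r-l>0$.

For $j\in J$, each factor of (13) with $p\ne0$ is therefore positive. The factor with $p=0$, when present, is negative. The denominators in (16) do not vanish for $j,k\in J$. Outside this block we have $M_{j,j-1}=1$ and no other entries. Hence $a$, $\Lambda$ and $M$ are real analytic in $\zeta\in\mathbb C^{r+l}$ and $N>r+l$.

Any analytic identity found in section 2 for small $\zeta$ and non-integer $N$ now extends to all $\zeta$ by analyticity, and to all $N$ by continuity. In particular (12) holds, $M$ is unitary, and
$$
\Lambda M-M\Lambda-M=-|a\rangle\langle b|,\qquad b=M^*a. \tag{26}
$$

The matrix $A$ is a contraction. As in [11,13], regularity depends on excluding its eigenvalues of modulus one. If $r\ge1$ and $\gamma_r=0$, the last column of $A$ vanishes, and lowering $r$ only removes an eigenvalue $0$. So we may assume $a_r\ne0$. Then (25) shows that
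$$
\lambda_k\notin[\lambda_r-1,\lambda_r]\qquad\text{for }-l\le k\le r-1. \tag{27}
$$
Suppose $Ah=\omega h$ with $|\omega|=1$ and $h\ne0$. Since $M$ is unitary, $Mh=\omega h$ and $M^*h=\bar\omega h$. In particular $(Mh)_r=0$, which by (26) means $\langle b|(\Lambda-\lambda_r+1)^{-1}h\rangle=0$. For the rational function $f(\mu)=\langle h|(\Lambda-\mu)^{-1}h\rangle$, relation (26) also gives
$$
\omega\,[f(\mu+1)-f(\mu)]=\langle h|(\Lambda-\mu-1)^{-1}a\rangle\,\langle b|(\Lambda-\mu)^{-1}h\rangle .
$$
At $\mu=\lambda_r-1$ the right side vanishes. But the bracket on the left is
$$
\sum_k\frac{|h_k|^2}{(\lambda_k-\lambda_r)(\lambda_k-\lambda_r+1)},
$$
which is positive by (27). So all eigenvalues of $A$ lie inside the disk.

A component that reaches the index $r$ is moved by $M$ to $r+1,r+2,\dots$ and never returns. Thus, for $k\ge1$, the factor $M^k$ in (17) can be replaced by $MA^{k-1}$, acting on the components with $-l\le j\le r-1$. The Fourier series of $m$ and $mv$ converge geometrically, and their sums are analytic in $x$, $\zeta$ and $N$. Iterating (26) gives
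$$
[\Lambda,M^k]=kM^k-\sum_{i=0}^{k-1}M^i|a\rangle\langle b|M^{k-1-i}.
$$
The left side has zero diagonal, and the diagonal of $M^k$ is that of $A^k$ padded with zeros. Summing the diagonal entries, we obtain
$$
\hat m(-k)=\langle a|M^ka\rangle={\rm tr}\,A^k=\sum_i\xi_i^k ,
$$
which is (24).

In particular $m\ge N-r-l>0$, so $v$ is analytic too. The condition $\langle v\rangle=0$, the formulas (22), and the statement that $\Psi$ carries the vector field (18) into that of (1) are now analytic identities. They hold at all amplitudes. Together with (19) this proves the assertions about (3) and (4).

It remains to recover $\zeta$ from the state. By the same continuation,
$$
\langle q|L^iS^kL^{i'}q\rangle=\langle a|\Lambda^iM^k\Lambda^{i'}a\rangle\qquad(i,k,i'\ge0).
$$
The $\lambda_j$, $j\in J$, are distinct. The state therefore determines those with $a_j\ne0$, together with the numbers $\bar a_j(M^k)_{jj'}a_{j'}$.

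For $k=0$ this gives $\Delta$, whose zeros and poles locate $\lambda_0$ and the intervals $G_j$ of positive length. The uncovered length between $\lambda_0$ and $G_j$ is $j\le r$ if $j>0$, and $N+j>r$ if $j<0$. This identifies $j$, so all $\gamma_j$ are known. If $j'<j$ are consecutive indices with nonzero $a$, then $(M^{j-j'})_{jj'}=M_{j,j-1}>0$. So the phase of $\bar a_ja_{j'}$ is known. Starting from $a_0>0$ we obtain all the phases, and the map is one-to-one.

As an example, excite a single mode $0<n<N$, with $\gamma_n=\gamma$. Then $A^n$ is a multiple of the identity, of modulus $R$, and unitarity and (15) give
$$
m=N-n+nK_R(nx-\theta),\qquad R^2=\frac{\gamma(N+\gamma)}{(n+\gamma)(N-n+\gamma)}. \tag{28}
$$
The speed is $\Omega_n/n$. Subtracting the center-of-mass velocity $P/N=n\gamma/N$ leaves
$$
{\rm v}=\tfrac12(N-n)\,(1+2\gamma/N). \tag{29}
$$
With wavelength $2\pi/n$ and amplitude $nR/\pi(1-R^2)$, these are the wave and the dispersion relation (15) and (16) of [1].

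The interval $[\lambda_0,\lambda_{-1}+1]$ consists here of two bands, of widths $n$ and $N-n$, separated by the gap $\gamma$. Formula (29) is then also relation (18) of [1], which was obtained there by comparison with quantum states. The pseudomomentum bands are thus spectral data of the classical fluid. In general, (24) shows that each soliton takes exactly one particle from the background. The two chiralities stay exactly independent, at any amplitude, as long as the central band in (25) is not exhausted.

Two questions remain open. The neighborhood $U$ depends on $N$, and I have not determined the largest set of states on which the separation holds. Nor is anything claimed for general data on the infinite line, where the resonant wave number $2\pi\rho_0$ is always present.
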